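\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\oW}{\overline W}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Alternating and symmetric local actions]{Vertex-transitive graphs with local action an alternating or symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a vertex-transitive group of automorphisms of a finite connected graph, with local action any semiprimitive action of $\alt(n)$ or $\sym(n)$, where $n\ge5$. We show that $G_x^{[3]}=1$ unless $n=8$, in which case the statement is false. We find the least radius that works for each action with $n\ge9$, and for $\sym(n)$ on ordered pairs for every $n$.
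\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and graphs are finite, simple and connected. Suppose that $G\le\aut(\Gamma)$ is vertex-transitive. If the stabiliser $G_x$ induces the permutation group $L$ on the neighbourhood $\Gamma(x)$, then $(\Gamma,G)$ is called \emph{locally $L$}. Write $G_x^{[i]}$ for the kernel of $G_x$ on the ball of radius $i$ about $x$, and put $G_{xy}^{[i]}=G_x^{[i]}\cap G_y^{[i]}$ for an edge $\{x,y\}$. Let $c(L)$ be the least $c$ such that $G_x^{[c]}=1$ in every locally $L$ pair. When such a $c$ exists, $L$ is \emph{graph-restrictive}. Poto\v{c}nik, Spiga and Verret \cite{psv} showed that a transitive graph-restrictive group is \emph{semiprimitive}, meaning that its intransitive normal subgroups are semiregular. They conjectured the converse, extending conjectures of Weiss and Praeger.

For primitive groups of affine type Spiga \cite{affine} proved that $c(L)\le4$, and Trofimov \cite{trof} has confirmed the Weiss Conjecture outside the almost simple and product action types. The work closest to ours is that of Morgan \cite{morgan} on $\sym(n)$ acting on ordered pairs. He proved that $c(L)=3$ for $n=4$, that $c(L)\le3$ for $n=6$, and that $c(L)\le2$ otherwise. He also drew attention to the action on unordered pairs, whose case $n=5$ is listed as open in \cite{psv}. We treat all actions at once.

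\begin{theorem}\label{main}
Let $n\ge5$ with $n\ne8$, and let $L$ be a semiprimitive permutation group isomorphic to $\alt(n)$ or $\sym(n)$. Then $G_{xy}^{[2]}=1$ in every locally $L$ pair. In particular, $c(L)\le3$.
\end{theorem}

The values $n=4$ and $n=8$ must be omitted. Indeed, $G_x^{[3]}\ne1$ for $\aut(G_2(3))$ on the generalised hexagon of order three, with local action $\sym(4)$, and for $J_4$ on a graph of valency $15$, with local action $\SL(4,2)\cong\alt(8)$ \cite{IS}.

For $n\ge9$ we can read off $c(L)$ from a point stabiliser $L_\omega\le\sym(n)$. Call a nontrivial subgroup of $\sym(n)$ a \emph{matching group} if it is generated by disjoint transpositions, or if it consists of the even elements of a group generated by $n/2$ disjoint transpositions.

\begin{theorem}\label{exact}
Let $n\ge9$ and let $L$ be as in Theorem~\ref{main}, with $L_\omega\ne1$.
\begin{itemize}
\item[(a)] Some locally $L$ pair has $G_{xy}^{[1]}\ne1$ if and only if $L_\omega$ has a normal matching subgroup.
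\item[(b)] If $L_\omega$ has a normal matching subgroup and preserves a partition of $\{1,\dots,n\}$ into two nonempty parts (possibly swapping them), then $c(L)=3$. Otherwise $c(L)=2$.
\item[(c)] Every locally $L$ pair has $|G_x|\le2^{2n-4}|L||L_\omega|$. Equality is attained for $\sym(n)$ on unordered pairs.
\end{itemize}
\end{theorem}

Thus for $n\ge9$ the only primitive action with $c(L)=3$ is that of $\sym(n)$ on unordered pairs. Our last result lowers Morgan's bound for $n=6$, which makes his theorem optimal for every $n$.

\begin{theorem}\label{pairs}
Let $L$ be $\sym(n)$ acting on ordered pairs of distinct points. Then $c(L)=1$ for $n=3$, $c(L)=3$ for $n=4$, and $c(L)=2$ for all $n\ge5$. For $n=6$ there is a locally $L$ pair with $G_{xy}^{[1]}\ne1$.
\end{theorem}

The proofs in \cite{morgan,affine} apply pushing up theorems to a group in which a certain $p$-subgroup of $G_{xy}$ is Sylow. For a general action no suitable group is available, so we use Goldschmidt's amalgam method \cite{gold} directly. The shifting of critical pairs is modelled on Stellmacher \cite{stell}, and our set-up and Claim~\ref{b1} follow \cite{affine}. A covering argument and a count of chief factors take the place of the Sylow hypothesis.

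Section 2 collects the results that we use. Theorem~\ref{main} is proved in Section 3. Section 4 gives the upper bounds in the other two theorems, and Section 5 gives the examples that attain them.

\section{Preliminaries}

We write $x\sim y$ for adjacency and $d(x,y)$ for distance.

\begin{lemma}[Hauptlemma, see \cite{affine}]
Let $x\sim y$ and $N\le G_{xy}$. If $N_{G_x}(N)$ is transitive on $\Gamma(x)$ and $N_{G_y}(N)$ is transitive on $\Gamma(y)$, then $N=1$.
\end{lemma}

\begin{theorem}[{\cite[Corollary 3]{TW}}]\label{tw}
If $(\Gamma,G)$ is locally $L$ with $L$ semiprimitive, then $G_{xy}^{[1]}$ is a $p$-group for some prime $p$.
\end{theorem}

From now on $n\ge5$ and $n\ne8$. Let $e_1,\dots,e_n$ be the basis of the permutation module $\F_2^n$, and let $\one$ be their sum. Let $\mathcal E$ be the submodule of vectors of even weight, and put $\mathcal H=\mathcal E/(\mathcal E\cap\langle\one\rangle)$. We call $\mathcal E$ and $\mathcal H$ the \emph{natural} modules. It is standard that $\mathcal H$ is self-dual and absolutely irreducible for $\alt(n)$, and that $|H^1(\alt(n),\mathcal H)|=\gcd(2,n)$. Consequently:
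\begin{itemize}
\item the module of $1$-cocycles $\alt(n)\to\mathcal H$ is $\F_2^n/\langle\one\rangle$;
\item a module $U=[U,\alt(n)]$ whose only nontrivial composition factor is one copy of $\mathcal H$ is natural;
\item a natural $\alt(n)$-module has no nontrivial automorphism.
\end{itemize}
The \emph{root} of the pair $\{i,j\}$ is the image of $e_i+e_j$. Distinct pairs have distinct roots. The \emph{pairs of} a subgroup of $\sym(n)$ are its orbits of length two.

\begin{lemma}\label{nat}
Let $U$ be natural, and let $A\le\sym(n)$ be a nontrivial $2$-group with $[U,A,A]=0$.
\begin{itemize}
\item[(i)] All orbits of $A$ have length at most two.
\item[(ii)] Suppose $A$ has $j$ pairs. If $2j<n$, then $|U:C_U(A)|=2^j$. If $2j=n$, the index is $2^{j-1}$, except that it may be $2^{j-2}$ when $|A|=2$ and $j$ is even. In particular, only transpositions act as transvections.
\item[(iii)] If $n\ge10$, an affine subspace of $U$ consisting of roots has at most four elements.
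\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $A$ is elementary abelian. If it has a longer orbit, some $\langle a,a'\rangle\le A$ is regular on a $4$-set. For $i$ inside and $l$ outside this set, $[e_i+e_l,a,a']$ has weight $4$ or $8$, so it is nonzero in $U$.

(ii) For $a\in A$, the vector $[v,a]$ is the sum of the roots of those pairs that $a$ moves and on which $v$ has odd weight. All $2^j$ patterns of parities occur if $2j<n$, and the $2^{j-1}$ even ones occur if $2j=n$. A vector with nonzero pattern is fixed only if its nonzero commutators in $\mathcal E$ all equal $\one$. This forces every parity to be odd, and $|A|=2$.

(iii) A sum of three vectors of weight two has weight less than $n-2$. So the subspace lifts to an affine subspace of $\F_2^n$ consisting of vectors of weight two. A coordinate that is nonzero on one member is nonzero on at least half of them, so at most four coordinates occur. The number of members is a power of two and is at most $\binom42$.
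\end{proof}

An \emph{offender} on a faithful $\F_pM$-module $V$ is a nontrivial elementary abelian $p$-subgroup $A$ with $|V:C_V(A)|\le|A|$. The next result is a special case of the general FF-module theorem.

\begin{theorem}[{\cite[Theorems 1--3]{MS}}]\label{ff}
Let $M$ be a central extension of $\alt(n)$ or $\sym(n)$ by a $p'$-group, generated by $p$-elements. Let $V$ be a faithful irreducible $\F_pM$-module with an offender $A$. Up to an automorphism of $\sym(n)$, one of the following holds.
\begin{itemize}
\item[(a)] $p=2$ and $V=\mathcal H$.
\item[(b)] $p=2$, and $V$ is the standard module of order $2^4$ for $M'\cong\SL(2,4)$, or has order $2^6$ for $M\cong3.\alt(6)$, or has order $2^4$ for $M\cong\alt(7)$. All offenders are conjugate, $A$ maps isomorphically onto $\langle(12)(34),(13)(24)\rangle$, and $[V,A]=C_V(A)$ has index $4$.
\item[(c)] $M\cong\SL(2,q)$ with $q\in\{5,9\}$, $V=\F_q^2$, and $A$ is a Sylow $p$-subgroup.
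\end{itemize}
\end{theorem}

We also need one case of the Local $C(G,T)$ Theorem.

\begin{theorem}[{\cite[Theorem 1.5]{BHS}}]\label{cgt}
Suppose that $M/O_5(M)\cong\SL(2,5)$ and $C_M(O_5(M))\le O_5(M)$. If no nontrivial characteristic subgroup of a Sylow $5$-subgroup is normal in $M$, then $M$ has exactly one noncentral chief factor in $O_5(M)$.
\end{theorem}

\section{Proof of the main theorem}

Let $(\Gamma,G)$ be locally $L$, with $L$ as in Theorem~\ref{main}, and assume $G_{xy}^{[1]}\ne1$. Then $L$ is not regular, so its subgroup $\alt(n)$ is transitive. With $p$ as in Theorem~\ref{tw}, put
\begin{gather*}
Q_x=O_p(G_x^{[1]}),\qquad R_x=\langle Q_xQ_y:y\sim x\rangle,\qquad E_x=O^p(R_x),\\
U_x=[\Omega_1(Z(Q_x)),E_x],\qquad C_x=C_{Q_x}(E_x).
\end{gather*}
For $y\sim x$ we have $Q_y\cap G_x^{[1]}=Q_x\cap Q_y=G_{xy}^{[1]}$, so $[G_x^{[1]},R_x]\le Q_x$. The Hauptlemma gives $Q_x\ne Q_y$, so $Q_y\nleqslant G_x^{[1]}$. Thus $R_x/Q_x$ is a central extension of $\alt(n)$ or $\sym(n)$ by a $p'$-group, and it is generated by $p$-elements. It follows that $E_x$ is perfect and transitive on $\Gamma(x)$, and that $E_x/(E_x\cap Q_x)$ is quasisimple. By the Hauptlemma, $C_x\cap C_y=1$.

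\begin{claim}\label{basic}
\textup{(i)} A subgroup of $G_x$ normalised by $E_x$ lies in $G_x^{[1]}$ or contains $E_x$.

\textup{(ii)} $U_x=[U_x,E_x]\ne1$ and $C_{G_x}(U_x)\le G_x^{[1]}$.

\textup{(iii)} Let $\emptyset\ne\mathcal T\subseteq G_x\setminus G_x^{[1]}$ be invariant under conjugation by $\langle\mathcal T,E_x\rangle$. If $\mathcal T\subseteq N_1\cup N_2$ for subgroups $N_1,N_2$, then one of them contains $E_x$.
\end{claim}

If $N\nleqslant G_x^{[1]}$ is normalised by $E_x$, then $[N,E_x]$ is a normal subgroup of $E_x$ covering its quasisimple quotient. As $E_x=O^p(E_x)$, this gives (i). If $U_x=1$, then $E_x$ and $E_y$ centralise the nontrivial group $\Omega_1(Z(Q_xQ_y))\cap G_{xy}^{[1]}$, against the Hauptlemma. Coprime action and (i) now give (ii). For (iii), note that $E_x\le\langle\mathcal T\rangle$, and suppose $E_x\nleqslant N_2$. Then $\mathcal T\setminus N_2$ is nonempty. The subgroup of $N_1$ that it generates is normalised by $\mathcal T\cap N_2$, hence by $\langle\mathcal T\rangle$, and so contains $E_x$ by (i).

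\medskip
Let $b$ be the least distance between vertices $x,x'$ with $U_{x'}\nleqslant Q_x$. Such a pair at distance $b$ is \emph{critical}. It always comes with a chosen path $x=x_0,x_1,\dots,x_b=x'$, and we write $x''=x_{b-1}$. We have $U_{x'}\le Q_{x_1}$ and $U_x\le Q_{x''}$. By Claim~\ref{basic}(ii), an element of $Q_{x_1}$ centralises $U_x$ if and only if it lies in $Q_x$. Hence $1\ne[U_x,U_{x'}]\le U_x\cap U_{x'}$, and $(x',x)$ is critical too. Let $A$ be the group induced by $U_{x'}$ on $\Gamma(x)$, and $A'$ the group induced by $U_x$ on $\Gamma(x')$. Then
\begin{equation}\label{dual}
[U_x,A,A]=1,\qquad|A'|=|U_x:C_{U_x}(A)|,\qquad|A|=|U_{x'}:C_{U_{x'}}(A')|.
\end{equation}

\begin{claim}\label{b1}
If $b=1$, then $G_x^{[2]}\le C_x$ and $G_{xy}^{[2]}=1$.
\end{claim}

Indeed, $G_x^{[2]}\le Q_x\cap Q_y$ is centralised by $U_y\nleqslant G_x^{[1]}$, and therefore by $E_x$. So our task is to prove that $b=1$.

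\begin{claim}
$U_x$ has exactly one nontrivial $R_x$-composition factor.
\end{claim}

Order a critical pair so that $|A|\ge|A'|$. Then $\prod_V|V:C_V(A)|\le|A|$, where $V$ runs over the nontrivial factors, so Theorem~\ref{ff} applies to each $V$. In cases (b) and (c) we have $|V:C_V(A)|=|A|$. In case (a), Lemma~\ref{nat} gives $|V:C_V(A)|^2>|A|$. The claim follows.

We call cases (b) and (c) \emph{exceptional}. There $|A|=|A'|$, and both groups are offenders, for every critical pair. In the remaining, \emph{natural}, case $U_x$ is a natural module based on an $n$-set $\Delta_x$, and $G_x$ acts on $U_x$ through its action on $\Delta_x$. We write $\one_x\in U_x$ for the image of $\one$ when $n$ is even. Put $B=\langle(12),(34)(56)\rangle$.

\begin{claim}\label{types}
In the natural case $|A|=|A'|$, and either $A$ is a matching group, or $n=6$ and $A$ is conjugate to $B$. Hence $[U_x,U_{x'}]$ is generated by the roots of the pairs of $A$, and also by those of $A'$.
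\end{claim}

We use \eqref{dual} and Lemma~\ref{nat}. Let $A$ and $A'$ have $j$ and $j'$ pairs. If $j,j'<n/2$, then $2^j=|A'|\le2^{j'}=|A|\le2^j$, so both groups are generated by transpositions. We may therefore assume $j=k=n/2$. If $n=6$, both groups have order four, which suffices.

Let $k\ge5$. We obtain in turn $|A'|\ge8$, $|A|\ge8$, $|A'|=2^{k-1}$ and $|A|=2^{k-1}$. So there are $k$ disjoint transpositions, and a nonempty set $I$ of them, such that $A$ consists of the products having an even number of factors in $I$. Define $I'$ likewise for $A'$. The $k-|I|$ transpositions in $A$ correspond to the parity patterns of the vectors $v\in U_{x'}$ with $|[v,A']|=2$. These patterns are the $2$-sets containing $I'$. Hence $k-|I|$ is $k-1$, $1$ or $0$ according as $|I'|$ is $1$, $2$ or larger. The same holds with $I$ and $I'$ exchanged. So neither set has size $2$, and $|I|,|I'|\in\{1,k\}$, as required.

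\medskip
Call $t\in U_{x'}\setminus Q_x$ \emph{good} if $[Q_x\cap Q_{x''},t]\le U_x$. Call $z\in Q_x$ \emph{fair} if $[z,t]\in U_x$ for some $t\in U_{x'}\setminus Q_x$.

\begin{claim}\label{good}
\textup{(i)} In the exceptional cases, and when $A'$ has $n/2$ pairs, all elements of $U_{x'}\setminus Q_x$ are good.

\textup{(ii)} In the natural case, every double transposition in $A$ is induced by a good element. If $|A|\ge4$, then $A$ contains a double transposition.

\textup{(iii)} Let $|A|=2$ and $z\in Q_x\cap Q_{x''}$. If $z$ fixes a point of $\Delta_{x'}$ outside the pair of $A'$, then $z$ is fair. If $n\ne6$, this holds whenever $z$ is a root of $U_u$ for some $u\sim x$.
\end{claim}

Each $z\in Q_x\cap Q_{x''}$ centralises $[U_x,U_{x'}]$. In the exceptional cases this puts the image of $z$ in $A'$. Otherwise we would be in case (b) with a dihedral group of order $8$ centralising $C_V(A')$, and its two non-conjugate four-subgroups would both be offenders. So $z\in U_xQ_{x'}$, and $[z,U_{x'}]\le U_x$.

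In the natural case $z$ stabilises each pair of $A'$. Hence $[z,t]\in[U_x,U_{x'}]$ whenever $t$ is supported on these pairs and on points fixed by $z$. This completes (i) and gives the first part of (iii). If $A'$ has a fixed point $l$ and $i$ lies in one of its pairs, then $e_i+e_l$ acts on $U_x$ as a transvection, hence as a transposition. These transpositions generate $A$, and the product of two of them is induced by a good element $e_i+e_{i'}$. With (i) and Claim~\ref{types}, this gives (ii).

Finally, let $n\ne6$, and let $z$ be a root of $U_u$ with no fixed point outside the pair of $A'$. Then $n=2k\ge10$. The group $T=U_{x'}\cap Q_x$ contains all roots disjoint from that pair, so $|[z,T]|\ge2^{k-2}\ge8$. But $T$ fixes $u$, so the coset $z[z,T]=z^T$ consists of roots of $U_u$. This contradicts Lemma~\ref{nat}(iii).

\medskip
\emph{For the rest of this section we assume that $b\ge2$.} Let $u\sim x$, and define
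\begin{gather*}
V_x=\langle U_w:d(w,x)\le1\rangle,\qquad W_x=\langle U_w:d(w,x)\le b-1\rangle,\\
F_x=\langle W_y:y\sim x\rangle,\qquad K_{ux}=[U_u,W_x].
\end{gather*}
Then $V_x\le W_x\le Q_x$ and $W_xE_x\le F_x$. By arc-transitivity some critical path begins $u,x$, so $K_{ux}\ne1$ and $W_x\cap Q_u<W_x$. For a critical pair $(x,x')$, the group $U_{x''}\le W_x$ is centralised by $U_{x'}$. Also, either $U_u\le Q_{x''}$, or $(u,x'')$ is critical with path $u,x_0,\dots,x_{b-1}$. For $P\le W_x$ normal in $F_x$, put $V(P)=\{v\in V_x:[v,W_x]\le P\}$.

\begin{claim}\label{move}
\textup{(i)} A subgroup of $U_u$ normalised by $E_x$ lies in $U_y$ for all $y\sim x$, and is centralised by $F_x$.

\textup{(ii)} $E_x$ normalises no subgroup $X$ with $W_x\cap Q_u\le X<W_x$.

\textup{(iii)} $E_x$ fixes no nontrivial element of $U_uV(P)/V(P)$.
\end{claim}

Part (i) holds because $E_x$ is transitive on $\Gamma(x)$ and $[U_y,W_y]=1$. In (ii), $X$ would contain $W_x\cap Q_y$ for all $y\sim x$, and each generator $U_w$ of $W_x$ lies in one of these groups. For (iii), apply (ii) to the centraliser in $W_x$, modulo $P$, of the element of $U_u$ in question.

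\begin{claim}
We have $p\ne5$.
\end{claim}

Otherwise $R_x/Q_x\cong\SL(2,5)$ is faithful on $U_x$, and $Q_xQ_y$ is Sylow in $R_x$. A characteristic subgroup of $Q_xQ_y$ that is normal in $R_x$ is also normal in $R_y$, so it is trivial. Theorem~\ref{cgt} gives $[Q_x,E_x]=U_x$. Then $E_x$ normalises $U_uU_x$ and its centraliser $W_x\cap Q_u$ in $W_x$, against Claim~\ref{move}(ii).

\medskip
In the natural case, let $\oW$ be the $2$-group induced by $W_x$ on $\Delta_u$. It is generated by groups as in Claim~\ref{types}. When it is a matching group, we call its pairs and their roots \emph{marked}, and write $m$ for the number of marked pairs. The marked roots then generate $K_{ux}$. If $i,l$ lie in different $\oW$-orbits, then $[e_i+e_l,W_x]$ is generated by the roots of the marked pairs containing $i$ or $l$.

\begin{claim}\label{large}
Suppose that we are in the natural case and that $|A|\ge4$ for some critical pair. Then $n=6$, and $\oW$ is conjugate to $\langle(12)(34),(12)(56)\rangle$.
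\end{claim}

Let $h$ be the number of $F_x$-chief factors of $V_x/U_x$ not centralised by $E_x$. Take a good $t$ inducing a double transposition. Since $V_x\le W_{x_{b-2}}$, the subgroup $V_x\cap Q_{x''}$ has index at most $|\oW|$ in $V_x$, and $t$ centralises it modulo $U_x$. Two suitable conjugates of $t$ generate a group containing a $5$-element $f\notin G_x^{[1]}$. The centraliser of $f$ in $V_x/U_x$ has index at most $|\oW|^2$. By Claim~\ref{basic}(i), $f$ acts nontrivially on each of the $h$ factors, and there its centraliser has index at least $16$. Hence
\begin{equation}\label{count}
4^h\le|\oW|.
\end{equation}
We shall also use the following two facts. If $z\in U_u\cap Q_{x''}$ and $t$ is good, then $z^t\in zU_x$, so $t$ normalises $[z,W_x]$. The good elements of all critical pairs starting at $x$ generate a group containing $E_x$.

\emph{Step 1: $\oW$ is a matching group.} Let $n\ne6$. If pairs of two of the generating matching groups met in one point, then $\oW$ would have a subgroup with an orbit of length three. So these pairs are equal or disjoint, and the assertion follows.

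Let $n=6$. Apply Claim~\ref{move}(iii) with $P$ running through the upper central series of $W_x$. It shows that the socle series of the $\oW$-module $U_u$ has length at most $h+1$. A Sylow $2$-subgroup of $\sym(6)$ is uniserial on $\mathcal H$, so $|\oW|=16$ would give $h\ge3$, against \eqref{count}. Thus $h=1$ and $\oW$ acts quadratically. It is therefore a matching group or a conjugate of $B$. If $\oW=B$, put $z=e_3+e_5$ and $P=[z,W_x]$, a group of order two. Either $z\in Q_{x''}$ or $P=[z,U_{x''}]\le U_{x''}$, so every good element normalises $P$. Hence $F_x$ centralises $P$. By Claim~\ref{move}(iii), both $V(P)/V(1)$ and $V_x/V(P)$ contribute to $h$, a contradiction.

\emph{Step 2: $F_x$ centralises $s$ marked roots, where $s=m$ if $2m<n$, and $s=m-1$ if $2m=n$.} Let $t$ be good and let $\rho$ be a marked root. If $U_{x''}$ moves the points of its pair, then $\rho\in U_{x''}$ and $\rho^t=\rho$. Otherwise, join a point of this pair to a point outside it that is fixed by $U_{x''}$. The resulting root $z$ lies in $Q_{x''}$, and $\rho^t\in[z,W_x]\le K_{ux}$. So $t$ normalises $K_{ux}$, unless $2m=n$ and $U_{x''}$ has exactly $m-1$ pairs on $\Delta_u$. If this exception never occurs, Claim~\ref{move}(i) finishes the step.

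If it does occur, choose $(x,x')$ with $A=\langle(23),(45),\dots,(n-2\ n-1)\rangle$. Choose $u$ so that $W_u$ induces $\langle(12),(34),\dots,(n-1\ n)\rangle$ on $\Delta_x$. This group and the double transpositions in $A$ generate $\sym(n)$. If all good elements of $U_{x'}$ normalise $K_{ux}$, then so does $G_x$, and we are done. Otherwise $m-1$ marked roots lie in $U_u\cap U_{x''}$, so they are centralised by $Y=\langle W_u,U_{x'}\rangle$. Now $G_x=YG_x^{[1]}$, and $G_x^{[1]}$ permutes the marked roots. So each of these roots has at most $m$ conjugates in $G_x$. As $E_x$ has no proper subgroup of index less than $n$, it centralises them.

\emph{Step 3.} Let $\rho_1,\dots,\rho_s$ be these roots, which are independent, and put $P_i=\langle\rho_1,\dots,\rho_i\rangle$. For $i\ge2$, a root joining the pairs of $\rho_1$ and $\rho_i$ lies in $V(P_i)\setminus V(P_{i-1})$. If $2m<n$, a root joining the pair of $\rho_1$ to an unmarked point does the same for $i=1$. By Claim~\ref{move}(iii), $h\ge m$ if $2m<n$, and $h\ge m-2$ if $2m=n$. Since $|\oW|\le2^m$, inequality \eqref{count} forces $n=2m\le8$. Thus $n=6$, $m=3$ and $h=1$.

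It remains to exclude $|\oW|=8$, in which case $R_x/Q_x\cong\sym(6)$. We have $K_{ux}=P_2$, since otherwise $V_x/V(P_2)$ also contributes to $h$. So the marked roots $\rho_1,\rho_2,\rho_3$ are the involutions of $P_2$. Let $D=\Hom(W_x,\F_2)$. Commutation modulo $\langle\rho_i\rangle$ defines $F_x$-homomorphisms $\alpha_i:V_x\to D/C_D(E_x)$ with $\alpha_1+\alpha_2+\alpha_3=0$.

For $l\ne i$, the image of $\alpha_i$ contains the functional recording the action on the $l$th marked pair. By Claim~\ref{move}(ii), $E_x$ does not fix this functional. Since $h=1$ and $E_x$ has no nonzero fixed point on $D/C_D(E_x)$, the three modules $\alpha_i([V_x,E_x])$ are irreducible. They meet pairwise nontrivially, so they are equal. Using $h=1$ again, the three maps have the same kernel on $[V_x,E_x]$. Irreducible $\F_2\sym(6)$-modules are absolutely irreducible, so the maps agree on $[V_x,E_x]$. Their sum is then nonzero, a contradiction. This proves Claim~\ref{large}.

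\medskip
Say that a critical pair $(x,x')$ \emph{shifts} if $U_{x'}$ normalises $W_x\cap Q_u$ for every $u\sim x$ with $U_u\le Q_{x''}$.

\begin{claim}\label{rank}
\textup{(i)} For every critical pair, $W_{x_1}$ induces $A$ on $\Gamma(x)$, and all nontrivial elements of $A$ have the same fixed space on $U_x$.

\textup{(ii)} $K_x:=K_{ux}$ is independent of $u$ and is centralised by $F_x$.

\textup{(iii)} Some critical pair shifts. If $(x,x')$ does not shift, then $K_x\le U_{x'}$.
\end{claim}

First take the exceptional cases and the case left by Claim~\ref{large}. Part (i) holds because a $p$-subgroup contains at most one offender in the former, and by Claim~\ref{types} in the latter. All elements of $U_{x'}\setminus Q_x$ are good. If $U_u\le Q_{x''}$, then $U_{x'}$ normalises $U_uU_x$, and hence $K_{ux}$ and $W_x\cap Q_u$. Otherwise it centralises $K_{ux}=[U_u,U_{x''}]$. So every pair shifts, and (ii) follows from Claims~\ref{basic}(i) and \ref{move}(i).

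We may now assume that $|A|=2$ for all critical pairs. Then $\oW$ is generated by $m$ disjoint transpositions, and (i) says that $m=1$. For a marked root $\rho$, let $X_\rho$ be the subgroup of index two in $W_x$ that fixes both points of its pair. Put $T=U_{x'}\cap Q_x$. Say that $Y\le Q_x$ \emph{controls} $(x,x')$ at $u$ if the group it induces on $\Delta_u$ is trivial or generated by a transposition, $U_{x'}$ centralises $[U_u,Y]$, and $C_{U_u}(Y)$ is generated by fair elements. In that case:
\begin{itemize}
\item[(1)] $U_{x'}$ normalises $K_{ux}$;
\item[(2)] if (ii) holds, $U_{x'}$ normalises $X_\rho$ for each marked root $\rho\notin[U_u,Y]$.
\end{itemize}
To see this, take a marked $\rho\notin[U_u,Y]$. Transpositions in a $2$-group are disjoint, so some root $z_\rho\in C_{U_u}(Y)$ has exactly one point in the pair of $\rho$. If $z\in U_u$ is fair, with $[z,t]\in U_x$, then $t$ normalises $[z,W_x]$. Also $T$ normalises $K_{ux}$, and $U_{x'}=T\langle t\rangle$. So all $U_{x'}$-conjugates of $[z,W_x]$ lie in $K_{ux}$. The same is then true of $[z_\rho,W_x]$, which contains $\rho$. This proves (1). If (ii) holds, then $t$ preserves the map $w\mapsto[z,w]$ on $W_x$, and so does $T$, which stabilises each marked pair. Hence $U_{x'}$ preserves $w\mapsto[z_\rho,w]$. This map determines $X_\rho$, which proves (2).

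Consider the following statement.
\begin{itemize}
\item[$(*)$] If $N_1,N_2\le F_x$ both contain $F_x\cap G_{xu}$ and neither contains $E_x$, then some critical pair $(x,x')$ is controlled at $u$ by $U_{x''}$ and has $U_{x'}$ in neither $N_1$ nor $N_2$.
\end{itemize}
It implies (ii), by (1) with $N_1=N_2=N_{F_x}(K_{ux})$. It then implies $m=1$: otherwise take the $N_i$ to be the normalisers of two groups $X_\rho$, and use (2) and Claim~\ref{move}(ii). Suppose $U_{x''}$ always controls $(x,x')$ at $u$. Then $(*)$ follows from Claim~\ref{basic}(iii), and every pair shifts by (2). By Claim~\ref{good}(iii), this finishes the proof for $n\ne6$.

\emph{Let $n=6$, and suppose that $U_{x''}$ sometimes fails to control.} Write $[U_x,U_{x'}]=\langle r\rangle$ and $r'=r\one_{x'}$, and label $\Delta_{x'}$ so that $r=e_1+e_2$. Suppose that $U_{x''}$ fails at $u$. By Claim~\ref{good}(iii), the group induced by $U_u\cap Q_{x''}$ on $\{3,4,5,6\}$ is not generated by transpositions. So it is nontrivial and semiregular, and
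\[[U_u\cap Q_{x''},T]=\langle r'\rangle\le U_u.\]
If moreover $U_u\le Q_{x''}$, it follows that $T$ controls the pair at $u$. Thus:
\begin{itemize}
\item[(3)] whenever $U_u\le Q_{x''}$, some $Y$ with $[U_u,Y]\le\langle r'\rangle$ controls the pair at $u$.
\end{itemize}
We also see that the group induced by $Q_{x''}$ on $\Delta_{x'}$ contains a conjugate of $B$. By arc-transitivity, we may label $\Delta_x$ so that the group induced by $Q_u$ contains $B$. Call $(x,x')$ \emph{degenerate} if $r'\in U_y$ for all $y\sim x$. In that case $F_x$ centralises $r'$.

Suppose some pair is not degenerate. We prove $(*)$. By Claim~\ref{basic}(iii), some transposition $\tau$ of $\Delta_x$ lies in the image of neither $N_i$. Both images contain $B$. So if $\tau$ is $(34)$ or $(56)$, we may replace it by $(13)$ or $(15)$ respectively. Thus we may assume that $\tau$ does not centralise $B$, and that our pair has $A=\langle\tau\rangle$. Let $C$ be the preimage in $G_x$ of the centraliser of $\tau$, which is a maximal subgroup. If $U_{x''}$ failed to control at every $u^g$ with $g\in C$, then $r'$ would be centralised by $\langle Q_{u^g}:g\in C\rangle$. This group is normalised by $C$ and not contained in it, so it is normal in $G_x$ and contains $E_x$. By Claim~\ref{move}(i) the pair would be degenerate. Hence some image of the pair under $C$ is as required in $(*)$.

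Suppose instead that all pairs are degenerate. Then $\one_u\ne1$, because $E_x$ does not centralise $r$. By the Hauptlemma, $N_2=C_{F_x}(\one_u)$ does not contain $E_x$. If $(u,x'')$ is critical, the degeneracy of $(x'',u)$ gives $\one_u\in U_{x''}U_{x'}$, so $U_{x'}\le N_2$. Thus (3) applies whenever $U_{x'}\nleqslant N_2$. Apply Claim~\ref{basic}(iii) to the $F_x$-class of an element of $U_{x'}\setminus Q_x$. With $N_1=N_{F_x}(K_{ux})$ we obtain (ii). With $N_1=N_{F_x}(X_\rho)$ we then find that every marked root $\rho$ equals $r'$, so $m=1$.

Parts (i) and (ii) now hold in both cases. Write $K_x=\langle\rho_x\rangle$. By (2) and (3), a pair shifts unless $r'=\rho_x$, and then $K_x\le U_{x'}$. Suppose that $r'=\rho_x$ for every critical pair. A critical path $u,x,\dots,w$ then has $\rho_u=\rho_x\one_w$. So for $d(w,x)=b-1$, all neighbours $u$ of $x$ with $[U_u,U_w]\ne1$ have the same $\rho_u$.

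Let $t\in U_{x'}$ induce $(12)$ on $\Delta_x$. For $3\le i\le6$, choose $u_i\sim x$ with $\rho_{u_i}=e_1+e_i\in U_x$, and choose $z_i\in U_{u_i}\setminus V(1)$. For each $i$, some $U_w\le W_x$ centralises all of the eight elements $z_l,z_l^t$ except $z_i$. So the four commutators $[z_i,t]$ are independent in the elementary abelian group $V_x/V(1)$. On the other hand, $V_x\cap Q_{x''}$ has index at most two in $V_x$, and its commutators with $t$ lie in $T$. Since $\langle r,r'\rangle\le V(1)$ has index four in $T$, we get $|[V_x/V(1),t]|\le8$. This contradiction completes the proof of Claim~\ref{rank}.

\begin{claim}
We have $b=2$.
\end{claim}

By the Hauptlemma, $E_x$ does not centralise $K_u$. By Claims~\ref{basic}(iii) and \ref{move}(ii), there is a shifting pair $(x,x')$ such that $U_{x'}$ neither centralises $K_u$ nor normalises $W_x\cap Q_u$. Then $(u,x'')$ is critical, and it shifts because $K_u\nleqslant U_{x''}$. By Claims~\ref{basic}(i) and \ref{move}(ii), $U_{x''}$ fails to normalise $W_u\cap Q_{u'}$ for some $u'\sim u$. Hence $(u',x_{b-2})$ is critical, and $K_u=[U_{u'},U_{x_{b-2}}]\le U_{x_{b-2}}$. So $U_{x'}$ does not centralise $U_{x_{b-2}}$, which gives $b=2$.

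\medskip
Now $W_x=V_x$, and $V_x/K_x$ is elementary abelian. Fix a shifting pair with path $x,y,x'$.

\begin{claim}
We have $p\ne2$.
\end{claim}

Suppose $p=2$, and take $z\in U_y\setminus Z(V_x)$. Let $g\in U_w$, where $w\sim y'\sim x$. Then $[z,g]\in V_x\cap V_{y'}$, so its square lies in $K_x\cap K_{y'}=1$. Thus $z$ commutes with $z^g$. Claim~\ref{rank}(i), applied at $y$, shows that $z^g$ centralises $U_y$. Applied at $y^g$, it then shows that $U_y$ centralises $U_{y^g}$. Since our pair shifts, $U_{x'}$ normalises $V_x\cap Q_{y^g}$. So $U_{x'}^g$ normalises $V_x\cap Q_y$.

Up to an automorphism of $\sym(n)$, the group $A$ is $\langle(12)\rangle$ or $\langle(12)(34),(13)(24)\rangle$. We may let $g$ induce any $(2\,i)$ with $i\ge3$ in the first case, and any $(12)(4\,i)$ with $i\ge5$ in the second. Together with $A$, the groups $A^g$ generate a group containing $\alt(n)$. As $G_x^{[1]}$ also normalises $V_x\cap Q_y$, so does $E_x$. This contradicts Claim~\ref{move}(ii).

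\medskip
Only $p=3$ remains, with $R_x/Q_x\cong\SL(2,9)$. Let $A_x$ be the Sylow $3$-subgroup induced by $V_y$ on $\Gamma(x)$, and define $A_y$ symmetrically. The module $\widehat V_x=V_x/Z(V_x)$ is centralised by $Q_x$ but not by $E_x$. By Claim~\ref{good}(i), $A_x$ centralises the image of $V_x\cap Q_y$, which has index $9$. By Theorem~\ref{ff}, there is just one nontrivial factor, namely $\F_9^2$, and this image is the whole fixed space of $A_x$. Letting $y$ vary shows that $E_x$ has no nontrivial fixed point. The central involution of $\SL(2,9)$ splits off any trivial factors, so $\widehat V_x\cong\F_9^2$. Moreover $\widehat V_x/C_{\widehat V_x}(A_x)\cong A_y$ as $G_{xy}$-modules.

The group $G_x^{[1]}$ acts on $\widehat V_x$ by scalars, among them $-1$. Let $g\in G_x^{[1]}$ induce a scalar of largest order $e\in\{2,4,8\}$. Then $g$ acts on $A_y$ with order $e$ and without nontrivial fixed points. Odd elements of the normaliser of $A_y$ in $\sym(6)$ act as reflections, so $g=g_1g_2$ with $g_1\in E_y$ and $g_2\in G_y^{[1]}$. If $g_1$ acts on $\widehat V_y/C_{\widehat V_y}(A_y)$ as the scalar $\nu$, it acts on $A_y$ as $\nu^{\pm2}$. So $\nu$ has order $2e$. But $g$ centralises this quotient, which is isomorphic to $A_x$. Hence $g_2$ acts on $\widehat V_y$ as $\nu^{-1}$, contrary to the choice of $e$.

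Therefore $b=1$, and Theorem~\ref{main} follows from Claim~\ref{b1}.\qed

\section{The upper bounds in Theorems \ref{exact} and \ref{pairs}}

We keep the notation of Section 3 and the assumption $G_{xy}^{[1]}\ne1$. Since $b=1$, every arc $(x,y)$ is critical, and $A$ is normal in $G_{xy}^{\Gamma(x)}=L_\omega$.

\begin{lemma}\label{pi}
Suppose that $n\ne6$ or $|A|>2$. Then $[Q_x,E_x]=U_x$. In the natural case, the map $U_x\to\mathcal H$ extends to a $G_x$-homomorphism $\pi_x:Q_x\to\F_2^n/\langle\one\rangle$ with kernel $C_x$.
\end{lemma}

\begin{proof}
If $|A|>2$, a good element centralises $Q_x/U_x$, and hence so does $E_x$. Let $|A|=2$, and put $X=(U_y\cap Q_x)U_x$, a normal subgroup of $Q_x$. The group $U_y\cap Q_x$ is generated by roots. So Claim~\ref{good}(iii) shows that $U_{y'}$ normalises $X$ for every $y'\sim x$. Thus $X$ is normal in $E_xG_{xy}=G_x$. Now $U_y$ centralises $Q_x/X$ and $X/U_x$, so $E_x$ does too, and $[Q_x,E_x]=U_x$.

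In the natural case, each $q\in Q_x$ gives a cocycle $g\mapsto[q,g]$ from $E_x$ to $\mathcal H$, which is additive in $q$. Its restriction to $N=E_x\cap G_x^{[1]}$ is an $E_x$-homomorphism vanishing on $U_x$. This restriction is zero, since $E_x$ centralises all its chief factors in $N/U_x$. So we have a cocycle of $\alt(n)$, which we take as $\pi_x(q)$. The kernel is $C_x$ because $E_x$ is perfect.
\end{proof}

\begin{proof}[Upper bounds in Theorem~\ref{exact}]
As $n\ge9$, we are in the natural case. Claim~\ref{types} shows that $A$ is a normal matching subgroup of $L_\omega$, as (a) requires. The group $G_{xy}^{[1]}$ is centralised by $U_y$, so its image under $\pi_x$ has order at most $2^{n-2}$. The same holds for $\pi_y$, and $C_x\cap C_y=1$. Hence $|G_{xy}^{[1]}|\le2^{2n-4}$. Since $G_x^{[1]}/G_{xy}^{[1]}$ embeds in $L_\omega$, the bound in (c) follows.

For (b), suppose that $G_y^{[2]}\ne1$. We must show that $L_\omega$ fixes a nonzero vector of $\F_2^n/\langle\one\rangle$. This is clear if $L_\omega$ is intransitive on $\Delta_x$. Otherwise $A$ has $n/2$ pairs, and its fixed space is $\pi_x([U_x,U_y])$. This space contains $Y=\pi_x(G_y^{[2]})$, which is nonzero by Claim~\ref{b1}. Now $G_y^{[1]}$ centralises $U_y$, and hence $Y$. So does $E_y\cap G_{xy}$. These two groups generate a subgroup of index at most two in $G_{xy}$, so $G_{xy}$ fixes a nonzero vector of $Y$.
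\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{pairs}]
By \cite{morgan}, only $n=6$ needs attention. Here $L_\omega\cong\sym(4)$, so $p=2$, and both $Q_y$ and $U_y$ induce $O_2(L_\omega)$ on $\Gamma(x)$. Put $Z=Q_x\cap Q_y$. Then $Q_x=U_xZ$, so $\Phi(Q_x)=\Phi(Z)=\Phi(Q_y)$. By the Hauptlemma $Q_x$ is elementary abelian, and $Z=C_{Q_x}(A)\ge C_x$.

Let $P$ be a Sylow $3$-subgroup of $E_x\cap G_{xy}$. We claim that $Z=[U_x,U_y]C_x$ and that $P$ has no nontrivial fixed point on $Z/C_x$. In the natural case $A$ has three pairs, which $P$ permutes cyclically, and we apply $\pi_x$. In the exceptional case $P$ covers the centre of $3.\alt(6)$, which acts on $U_x$ without nontrivial fixed points. Then $Q_x=U_x\times C_x$, and we apply Theorem~\ref{ff}(b).

Since $C_y\le Z$ and $C_y\cap C_x=1$, we obtain $C_y=[C_y,P]\le[U_x,U_y]\le U_y$. But $E_y$ fixes at most two elements of $U_y$, so $C_y=[C_y,P]=1$. By Claim~\ref{b1}, $G_y^{[2]}=1$.
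\end{proof}

\section{Examples}

If $L$ has degree $d$, then $L\wr\sym(2)$ on $K_{d,d}$ is a locally $L$ pair with $G_x^{[1]}\cong L_\omega$. So $c(L)\ge2$ unless $L$ is regular, in which case $c(L)=1$.

The other examples come from amalgams. Let $G_{xy}\le G_x$ be groups such that $G_x$ induces $L$ on the cosets of $G_{xy}$, and let $\theta\in\aut(G_{xy})$ have order two. Suppose that no nontrivial $\theta$-invariant subgroup of $G_{xy}$ is normal in $G_x$. Then some locally $L$ pair has vertex stabiliser $G_x$ and edge stabiliser $G_{xy}\rtimes\langle\theta\rangle$, by \cite[Lemma 2.1]{MSV}. In this pair $G_y^{[1]}=(G_x^{[1]})^\theta$.

Let $n\ge5$, and let $A$ be a normal matching subgroup of $L_\omega$, with pairs $\{2i-1,2i\}$ for $1\le i\le k$. Put $X_n=\F_2^n\rtimes\sym(n)$. The preimage in $X_n$ of the normaliser of $A$ is
\[(D_8\wr\sym(k))\times X_{n-2k},\]
where the $i$th dihedral factor is generated by $e_{2i-1}$ and $(2i-1\ 2i)$. Let $\theta$ exchange these two generators for each $i$, and centralise $\sym(k)\times X_{n-2k}$. Then $\theta$ fixes every vector that is constant on each pair, including $\one$.

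If $A$ is generated by transpositions, put $G_x=X_n/\langle\one\rangle$. Otherwise $n=2k$. In that case let $\sigma,\varepsilon:X_n\to\F_2$ give the parity of the vector and of the permutation, and put
\[G_x=\{g\in\F_2^n\rtimes L:\sigma(g)=\varepsilon(g)\}/\langle\one\rangle.\]
Let $G_{xy}$ be the preimage of $L_\omega$ in $G_x$. In the first case $G_{xy}$ contains the image of $D_8^k$, and $\theta$ is trivial modulo this group. In the second case $\theta$ exchanges $\sigma$ and $\varepsilon$. So on $\ker(\sigma+\varepsilon)$ it is trivial modulo $D_8^k\cap\ker\sigma\cap\ker\varepsilon$, whose image lies in $G_{xy}$. In both cases $G_{xy}$ is $\theta$-invariant.

The core $Q$ of $G_{xy}$ is a submodule of $\F_2^n/\langle\one\rangle$. Each of its nonzero submodules contains $e_1+e_3$, which $\theta$ moves out of $Q$. So we obtain a locally $L$ pair, and $e_1+e_2\in G_{xy}^{[1]}$. This completes Theorem~\ref{exact}(a).

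An outer automorphism of $\sym(6)$ carries $\langle(12)(34),(13)(24)\rangle$ to a matching group. So the construction also gives a pair with $G_{xy}^{[1]}\ne1$ for $\sym(6)$ on ordered pairs. Together with Morgan's example for $n=4$, this completes Theorem~\ref{pairs}.

Suppose in addition that $L_\omega$ preserves a partition into two nonempty parts. The group $A$ is generated by elements with fixed points, so it stabilises both parts. Hence the characteristic vector $v$ of a part is a nontrivial $\theta$-fixed element of $Q\cap Z(G_{xy})$. Take the direct products of $G_x$ and $G_{xy}$ with a group $\langle a\rangle$ of order two, and extend $\theta$ by $a\mapsto av$. A normal subgroup of the new vertex stabiliser inside $Q\times\langle a\rangle$ either contains $e_1+e_3$ or lies in $\langle a\rangle$. So we again obtain a locally $L$ pair. Here $a$ is central in the vertex stabiliser and lies in $G_{xy}^{[1]}$, so $a\in G_x^{[2]}$. This completes Theorem~\ref{exact}(b).

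Finally, let $L$ be $\sym(n)$ on unordered pairs. Take $X_n\times X_{n-2}$ and its subgroup $D_8\times X_{n-2}\times X_{n-2}$. Let $\theta$ act on $D_8$ as before and exchange the other two factors. A $\theta$-invariant subgroup that is normal in the larger group projects into $\langle\one\rangle\le X_n$. By symmetry it lies in the central subgroup of order two generated by $(e_1+e_2,\one,\one)$. Factoring out this subgroup gives a locally $L$ pair with
\[|G_x|=2^{2n-3}\,n!\,(n-2)!=2^{2n-4}|L||L_\omega|.\]
This completes Theorem~\ref{exact}(c).

\begin{remark}
These examples and Theorem~\ref{main} also give $c(L)=3$ for the action of $\sym(5)$ on unordered pairs. For $5\le n\le7$ we have not decided, for every action, whether $c(L)$ is $2$ or $3$. For $n=8$ the four-dimensional modules of $\SL(4,2)$ intervene, and we prove no bound for a general action.
\end{remark}

\begin{thebibliography}{99}

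\bibitem{BHS} Bundy, D., Hebbinghaus, N. and Stellmacher, B. The local $C(G,T)$ theorem. J. Algebra 300 (2006), 741--789.

\bibitem{gold} Goldschmidt, D. M. Automorphisms of trivalent graphs. Ann. of Math. 111 (1980), 377--406.

\bibitem{IS} Ivanov, A. A. and Shpectorov, S. V. Amalgams determined by locally projective actions. Nagoya Math. J. 176 (2004), 19--98.

\bibitem{MS} Meierfrankenfeld, U. and Stellmacher, B. The general FF-module theorem. J. Algebra 351 (2012), 1--63.

\bibitem{morgan} Morgan, L. Vertex-transitive graphs with local action the symmetric group on ordered pairs. arXiv:2010.02070.

\bibitem{MSV} Morgan, L., Spiga, P. and Verret, G. On the order of Borel subgroups of group amalgams and an application to locally-transitive graphs. J. Algebra 434 (2015), 138--152.

\bibitem{psv} Poto\v{c}nik, P., Spiga, P. and Verret, G. On graph-restrictive permutation groups. J. Combin. Theory Ser. B 102 (2012), 820--831.

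\bibitem{TW} Spiga, P. Two local conditions on the vertex stabiliser of arc-transitive graphs and their effect on the Sylow subgroups. J. Group Theory 15 (2012), 23--35.

\bibitem{affine} Spiga, P. An application of the Local $C(G,T)$ Theorem to a conjecture of Weiss. Bull. London Math. Soc. 48 (2016), 12--18.

\bibitem{stell} Stellmacher, B. Pushing up. Arch. Math. 46 (1986), 8--17.

\bibitem{trof} Trofimov, V. I. On the Weiss conjecture. I. Trudy Inst. Mat. Mekh. UrO RAN 28, no. 1 (2022), 247--256.

\end{thebibliography}
\end{document}
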